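\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tv}{\widetilde v}
\newcommand{\bv}{\overline v}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\em #2}}

\title{\bf A short proof of the $H^2$ and $z$-weak theory\\ of the 3D Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ju's theorems on the 3D viscous
Primitive Equations in a bounded cylinder: global existence and uniqueness of
$z$-weak solutions, and uniform bounds and absorbing balls for $z$-weak and
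$H^2$ solutions. The global theory of strong solutions is not assumed. A single
quartic functional controls the vertical derivatives of velocity and
temperature together. The $H^2$ bound then follows by applying the stability
estimate to time translates of the solution. Stability holds against every weak
solution, with no energy inequality required.

\medskip\noindent
{\bf Keywords:} Primitive Equations, $z$-weak solution, uniqueness, absorbing set.

\noindent
{\bf MSC:} 35B40, 35B45, 35Q35, 35Q86.
\end{abstract}

\section{Introduction}

Let $D\subset\R^2$ be a bounded smooth domain and let $\Omega=D\times(-h,0)$.
Points of $\Omega$ are written $(x,z)$. The operators $\nabla$ and $\Delta$ act
in $x$, and $\nabla_3=(\nabla,\partial_z)$. The viscous Primitive Equations for
the horizontal velocity $v$, the vertical velocity $w$, the temperature $\theta$
and the pressure $p$ are
\begin{gather*}
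 v_t+v\cdot\nabla v+wv_z+\nabla p+fv^\perp+L_1v=0,\qquad
 p_z+\theta=0,\qquad \nabla\cdot v+w_z=0,\\
 \theta_t+v\cdot\nabla\theta+w\theta_z+L_2\theta=Q .
\end{gather*}
Here $L_i=-\nu_i\Delta-\mu_i\partial_z^2$ with $\nu_i,\mu_i>0$, the Coriolis
parameter $f=f(x)$ is bounded, and $Q\in L^2(\Omega)$ does not depend on time.
Let $\alpha\ge0$, and let $n$ be the outer normal on the side
$\Gamma_s=\partial D\times(-h,0)$. The boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
 &v_z=0,\quad w=0,\quad \theta_z=-\alpha\theta &&\text{at } z=0,\\
 &v_z=0,\quad w=0,\quad \theta_z=0 &&\text{at } z=-h,\\
 &v\cdot n=0,\quad \partial_nv\times n=0,\quad \partial_n\theta=0&&\text{on }\Gamma_s .
\end{aligned}
\end{equation}
Integration in $z$ gives $w=-\int_{-h}^z\nabla\cdot v$ and
$p=p_s(x,t)-\int_{-h}^z\theta$. For $u=(v,\theta)$ the system becomes
\begin{equation}\label{pe}
 u_t+Lu+B(u,u)+Ru+(\nabla p_s,0)=F,\qquad u(0)=u_0,
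\end{equation}
where $Lu=(L_1v,L_2\theta)$, $F=(0,Q)$, and
\[
 B(u,\phi)=v\cdot\nabla\phi+w\phi_z,\qquad
 Ru=\Big(fv^\perp-\int_{-h}^z\nabla\theta,\ 0\Big).
\]

Weak solutions were constructed by Lions, Temam and Wang \cite{LTW}. Strong
solutions exist locally by \cite{GMR,TZ}, and globally by Cao and Titi
\cite{CT} and Kobelkov \cite{Ko}; see \cite{KZ} for other boundary conditions.
Their bounds were made uniform in time in \cite{J07}. Bounds in $H^2$ were
obtained in various settings in \cite{Pe,HW,JT,HK,HHK,GGHHK}. Tachim Medjo
\cite{TM} treated $z$-weak solutions, for which only $u$ and $u_z$ are initially
in $L^2$, under the further assumption $u_0\in L^6$. Li and Yuan \cite{LY}
studied such solutions without vertical diffusivity. Uniqueness for general
$L^2$ data has recently been proved in two dimensions \cite{LLTW}.

Ju \cite{Ju} removed the $L^6$ assumption, and proved uniform $H^2$ bounds for
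all $\alpha\ge0$ and $Q\in L^2$. His proofs rest on the global theory of
\cite{CT,J07}, with its successive estimates of $L^6$ norms, of the vertical mean
of $v$, of $v_z$, of $\nabla v$ and of $\nabla_3\theta$. They also use a uniform
bound for $u_t$ from \cite{J16}. We prove the three theorems of \cite{Ju} without
any of these results. Remark~\ref{r:read} records the small corrections that
their statements need. Besides standard functional analysis and Sobolev
embeddings, we quote only linear elliptic regularity on $D$.

The proof is short for two reasons. First, one functional $G$, comparable to
$1+\|u\|^2+\|u_z\|^2+\|(\tv,\theta)\|_4^4$, satisfies
\[
 G'+c\|u_z\|_{H^1}^2\le C(1+\|u\|_{H^1}^2)\,G .
\]
Here $\|\cdot\|$ is the $L^2$ norm and $\tv$ is $v$ minus its vertical mean. The
coefficient on the right is integrable by the energy inequality. The temperature
needs no separate argument, and the term produced by its Robin condition is
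absorbed by the dissipation of $G$. Second, the stability estimate, applied to
$u$ and $u(\cdot+\sigma)$, bounds $u_t$. The equation is therefore never
differentiated in time.

Several ingredients are due to others. The use of $\tv$ comes from \cite{CT}.
Hieber and Kashiwabara \cite{HK} added the $L^4$ estimate of $\tv$ to the $L^2$
estimate of $v_z$. The closest form of that computation known to us is
Kashiwabara's \cite[\S2]{Ka}, for the isothermal, horizontally periodic problem;
see also \cite{CLT}. From \cite{Ju} we take the Riccati inequality near $t=0$,
the trilinear bound behind uniqueness, and the idea of recovering $H^2$ from a
bound on $u_t$. Time translation is a classical device, and testing with
truncations is standard for parabolic equations with $L^1$ terms \cite{BM}. What
we have not found elsewhere is the coupling of $\tv$ and $\theta$ in $G$, the use
of truncation to dispense with the energy inequality for \eqref{pe}, and the
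resulting direct route to all three theorems.

Section~\ref{s:pre} contains the setting and two product estimates. Stability and
uniqueness are proved in Section~\ref{s:u}, global existence in
Section~\ref{s:e}, and the $H^2$ bounds in Section~\ref{s:h}.

\section{Preliminaries}\label{s:pre}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\ip\cdot\cdot$ for the
$L^2$ product and for dualities. Put $\overline\phi=h^{-1}\int_{-h}^0\phi\,dz$ and
$\widetilde\phi=\phi-\overline\phi$. Constants $c,C>0$ depend only on $\Omega$,
$\nu_i$, $\mu_i$, $\alpha$, $f$ and $\|Q\|$, and $X\lesssim X'$ means $X\le CX'$.
The letter $K$ denotes nondecreasing functions that depend on the same data. Set
\begin{gather*}
 H=\{u\in L^2(\Omega)^3:\ \nabla\cdot\bv=0,\ \ \bv\cdot n|_{\partial D}=0\},\\
 \V=\{u\in H^1(\Omega)^3:\ v\cdot n|_{\Gamma_s}=0\},\qquad V=\V\cap H .
\end{gather*}
Functions smooth on $\overline\Omega$ are dense in $\V$. The orthogonal projection
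onto $H$ has the form $P\phi=\phi-(\nabla q,0)$, where $q=q(x)$ solves a Neumann
problem on $D$. Hence $P:\V\to V$ is bounded and preserves smoothness. For
$u\in V$, the field $(v,w)\in L^2$ is divergence free with zero normal flux, so
\begin{equation}\label{skew}
 \int_\Omega B(u,\phi)=0\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}

Let $A$ be the self-adjoint operator in $H$ of the symmetric form on $V$ given by
\[
 a(u,u)=\nu_1\|\nabla v\|^2+\mu_1\|v_z\|^2+\nu_2\|\nabla\theta\|^2+\mu_2\|\theta_z\|^2
 +\mu_2\alpha\int_D\theta^2|_{z=0}.
\]
Expand $v$ and $\theta$ in the eigenfunctions of $-\partial_z^2$ with the vertical
conditions \eqref{bc}. On each mode, $A$ is a shifted Laplace or Stokes operator
on $D$. Elliptic regularity on $D$ \cite{ADN} then gives the following standard
facts (cf.\ \cite{TZ}). The domain $D(A)=D(A_1)\times D(A_2)$ consists of the
$u\in V\cap H^2$ that satisfy \eqref{bc}. There $Au=PLu$ and
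\begin{equation}\label{ell}
 \|u\|_{H^2}\lesssim\|Au\|+\|u\| .
\end{equation}
Moreover, $H$ has an orthonormal basis of smooth common eigenfunctions of $A$ and
$-\partial_z^2$, each of the form $(v,0)$ or $(0,\theta)$. Let $P_m$ be the
projection onto the first $m$ of them. Integrating by parts for $P_mu$ and
letting $m\to\infty$, we get
\begin{equation}\label{Azz}
 \ip{Au}{-u_{zz}}\ge c\|\nabla_3u_z\|^2,\qquad u\in D(A).
\end{equation}

\begin{definition}\label{def}
Let $F\in L^2(\Omega)^3$. A \emph{weak solution} on $[0,T]$ is a function
$u\in C([0,T];H)\cap L^2(0,T;V)$ such that, for every smooth $\phi\in V$,
\[
 \tfrac{d}{dt}\ip u\phi+a(u,\phi)+\ip{B(u,u)+Ru-F}{\phi}=0
\]
in the sense of distributions. It is \emph{$z$-weak} if
$u_z\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. It is \emph{strong} if
$u\in L^2(0,T;D(A))$ and $u_t\in L^2(0,T;H)$; in that case $u\in C([0,T];V)$.
\end{definition}

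The definition in \cite{Ju} also asks for $u_t\in L^1(0,T;V')$. We do not need
this for uniqueness, and $z$-weak solutions satisfy it by \eqref{B1} below.

\begin{remark}\label{r:read}
Three points in the statements of \cite{Ju} need care.

(i) The spaces written there as $H$ and $V$ for $u_z$ are read as $L^2$ and
$H^1$, since the constraint on the vertical mean concerns $v$ and not $v_z$.

(ii) If $\alpha=0$, then $\frac{d}{dt}\int_\Omega\theta=\int_\Omega Q$, so the
mean of $\theta$ may grow and is never absorbed. Subtracting the means of
$\theta$ and $Q$ gives another solution with the same $v$ and $\nabla_3\theta$.
In Sections~\ref{s:e} and~\ref{s:h} we therefore assume
$\int_\Omega\theta_0=\int_\Omega Q=0$ when $\alpha=0$. This is implicit in the
Poincar\'e inequality used in \cite{Ju}, and it loses nothing in the statements
about existence, uniqueness and $u_z$. In all cases we then have
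$a(u,u)\ge c\|u\|_{H^1}^2$ along solutions.

(iii) The assertion $u_z\in L^2(0,\infty;H^1)$ must be understood locally
uniformly in time. Indeed, a nonconstant vertical eigenfunction $\theta(z)$,
with $v=0$ and $Q=-\mu_2\theta_{zz}$, is a steady solution. When $Q=0$ the
assertion holds literally; see Remark~\ref{r:Q}.
\end{remark}

Three quantities attached to $u$ are used throughout:
\begin{gather*}
 Y=1+\|u\|^2+\|u_z\|^2+\alpha\int_D\theta^2|_{z=0},\qquad
 g=1+\|u\|^2+a(u,u),\\
 W=1+\|u\|_{H^1}^2+\|u_z\|_{H^1}^2 .
\end{gather*}
Here $Y$ is comparable to $1+\|u\|^2+\|u_z\|^2$, and $g$ to $1+\|u\|_{H^1}^2$.
Thus $1\le Y\lesssim g\lesssim W$. A weak solution is $z$-weak exactly when
$Y\in L^\infty$ and $W\in L^1$. We also use the mixed norms
\[
 |\phi|_*=\Big\|\sup_z|\phi|\Big\|_{L^2(D)},\qquad
 [\phi]=\Big\|\Big(\int_{-h}^0|\phi|^2dz\Big)^{1/2}\Big\|_{L^4(D)} .
\]
The next two lemmas are of a familiar type (cf.\ \cite{CT,Ju}); we include their
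proofs.

\begin{lemma}\label{l1}
Whenever the right sides are finite,
\begin{gather}
 \Big\|\int_{-h}^0|\phi|\,dz\Big\|_{L^2(D)}\lesssim\int_\Omega(|\phi|+|\nabla\phi|),\label{GN}\\
 [\phi]^2\lesssim\|\phi\|(\|\phi\|+\|\nabla\phi\|),\qquad
 |\phi|_*^2\lesssim\|\phi\|(\|\phi\|+\|\phi_z\|),\label{mix}\\
 \int_\Omega|\phi_1||\phi_2||\phi_3|\le|\phi_1|_*[\phi_2][\phi_3].\label{hol}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{GN} is the embedding $W^{1,1}(D)\subset L^2(D)$, applied to
$\int|\phi|\,dz$. Using it for $|\phi|^2$ gives the first part of \eqref{mix}.
For the second part, integrate over $D$ the inequality
\begin{equation}\label{sup}
 \sup_z|\phi|^2\le\int_{-h}^0\big(h^{-1}|\phi|^2+2|\phi||\phi_z|\big)\,dz .
\end{equation}
Finally, \eqref{hol} is H\"older's inequality, first in $z$ and then in $x$.
\end{proof}

By \eqref{mix} and \eqref{sup},
\begin{equation}\label{use}
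 |\nabla u|_*\lesssim(gW)^{1/4},\qquad
 \Big\|\sup_z|u|\Big\|_{L^4(D)}\lesssim[u]+[u_z]\lesssim(YW)^{1/4}.
\end{equation}

\begin{lemma}\label{l2}
Let $Y,W$ be the quantities of $u$, and let $\delta,\phi\in H^1(\Omega)^3$. Then
\begin{gather}
 \int_\Omega|B(\delta,u)||\phi|\lesssim
 \big(W^{1/2}[\delta]+(YW)^{1/4}\|\nabla\delta\|\big)[\phi],\label{B1}\\
 \|B(u,u)+Ru\|\lesssim(YW)^{1/4}\|u\|_{H^1}^{1/2}\|u\|_{H^2}^{1/2}.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
We have $|B(\delta,u)|\lesssim|\nabla u||\delta|+|u_z|\int_{-h}^0|\nabla\delta|\,dz$.
So \eqref{B1} follows from \eqref{hol} and \eqref{use}. For $\delta=u$, the same
pointwise bound and H\"older's inequality give
\[
 \|B(u,u)\|\lesssim\Big(\Big\|\sup_z|u|\Big\|_{L^4(D)}+[u_z]\Big)[\nabla u].
\]
Now use \eqref{use}, \eqref{mix} and $\|Ru\|\lesssim\|u\|_{H^1}$.
\end{proof}

\section{Uniqueness of $z$-weak solutions}\label{s:u}

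The estimate in \cite{Ju} is obtained by multiplying the equation for a
difference of solutions by that difference. For an arbitrary weak solution this
needs justification, because the transport term is only in $L^1$. The usual
remedy is an energy inequality, as in \cite{LT}. We use a truncation instead,
which works because the pressure does not depend on $z$. We allow two different
forces, for use in Section~\ref{s:h}.

\begin{theorem}\label{t:u}
Let $u_1$ be a $z$-weak solution and $u_2$ a weak solution on $[0,T]$, with
time-independent forces $F_1,F_2\in L^2(\Omega)^3$. Let $Y,W$ be the quantities
of $u_1$. Then, for $0\le t\le T$,
\begin{equation}\label{stab}
 \|u_2(t)-u_1(t)\|\le\big(\|u_2(0)-u_1(0)\|+t\|F_2-F_1\|\big)
 \exp\Big(C\int_0^tYW\Big).
\end{equation}
In particular, a $z$-weak solution is the only weak solution with its data.
\end{theorem}

\begin{proof}
Put $\delta=u_2-u_1$.

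\step1{Removing the constraint on test functions.}
Let $\phi\in\V$ be smooth, and write $\phi-P\phi=(\nabla q,0)$. Since $q$ does not
depend on $z$, \eqref{skew} gives
$\ip{B(u_i,u_i)}{\phi-P\phi}=-\int_\Omega(v_i\cdot\nabla)\nabla q\cdot v_i$.
Testing with $P\phi$ therefore yields
\begin{gather*}
 \tfrac d{dt}\ip{u_i}\phi+\ip{B(u_i,u_i)}\phi=\ip{\ell_i}\phi,\\
 \ip{\ell_i}\phi:=\ip{F_i-Ru_i}{P\phi}-a(u_i,P\phi)-\int_\Omega(v_i\cdot\nabla)\nabla q\cdot v_i .
\end{gather*}
By Lemma~\ref{l1}, the last integral is at most
$C[v_i]^2\|q\|_{H^2(D)}\lesssim\|v_i\|\|v_i\|_{H^1}\|\phi\|_{H^1}$.
Thus $\ell=\ell_2-\ell_1$ belongs to $L^2(0,T;\V')$, and
\begin{equation}\label{diff}
 \delta_t+b=\ell,\qquad b=B(u_2,\delta)+B(\delta,u_1)\in L^1(\Omega\times(0,T)),
\end{equation}
when tested against smooth $\phi\in\V$.

\step2{The energy identity.}
Take a smooth compactly supported $\chi:[0,\infty)\to[0,1]$ equal to $1$ on
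$[0,1]$. For $\xi\in\R^3$ put
\[
 T_M(\xi)=\chi(|\xi|/M)\,\xi,\qquad \Psi_M(\xi)=\int_0^{|\xi|}\chi(r/M)\,r\,dr,
\]
so that $T_M$ is the gradient of $\Psi_M$. The maps $T_M$ are smooth and bounded,
with Lipschitz constants independent of $M$. They act continuously on $\V$,
because $T_M(\xi)$ is parallel to $\xi$. Every bounded $\phi\in\V$ is an $H^1$
limit of uniformly bounded smooth elements of $\V$: apply $T_M$, with
$M>\|\phi\|_\infty$, to any smooth approximating sequence.

Mollify \eqref{diff} in time, with parameter $\sigma$. By the last observation we
may test the result with $T_M(\delta^\sigma)$. As $\sigma\to0$, this function
tends to $T_M(\delta)$ in $L^2_{\rm loc}(0,T;\V)$, and boundedly in measure.
Using also $\delta\in C([0,T];H)$, we obtain
\[
 \int_\Omega\Psi_M(\delta)\Big|_0^t+\int_0^t\ip b{T_M(\delta)}=\int_0^t\ip\ell{T_M(\delta)} .
\]
The troublesome part of $b$ drops out, since
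$\ip{B(u_2,\delta)}{T_M(\delta)}=\int_\Omega B(u_2,\Psi_M(\delta))=0$ by
\eqref{skew}. For the other part, \eqref{B1}, \eqref{mix} and Young's inequality
give, for every $\eta>0$,
\begin{equation}\label{tri}
\begin{aligned}
 \int_\Omega|B(\delta,u_1)||\delta|
 &\lesssim W^{1/2}\|\delta\|\|\delta\|_{H^1}+(YW)^{1/4}\|\delta\|^{1/2}\|\delta\|_{H^1}^{3/2}\\
 &\le\eta\|\delta\|_{H^1}^2+C_\eta YW\|\delta\|^2 .
\end{aligned}
\end{equation}
This is integrable in time. Let $M\to\infty$, using dominated convergence and
$T_M(\delta)\to\delta$ in $L^2(0,T;\V)$. Since $P\delta=\delta$, we find that
$\|\delta\|^2$ is absolutely continuous and
\[
 \tfrac12\tfrac d{dt}\|\delta\|^2+a(\delta,\delta)
 =\ip{F_2-F_1-R\delta-B(\delta,u_1)}\delta .
\]
By \eqref{tri} with $\eta$ small, and $\|R\delta\|\lesssim\|\delta\|_{H^1}$,
\[
 \tfrac12\tfrac d{dt}\|\delta\|^2\le CYW\|\delta\|^2+\|F_2-F_1\|\|\delta\| .
\]
Gronwall's lemma gives \eqref{stab}.
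\end{proof}

\section{Global existence of $z$-weak solutions}\label{s:e}

In \cite{Ju}, a local $z$-weak solution is continued by appeal to the global
theory of strong solutions. Here we bound one cubic term in two ways. The first
bound starts the solution, and the second continues it.

\begin{theorem}\label{t:e}
Let $Q\in L^2(\Omega)$, $u_0\in H$ and $\partial_zu_0\in L^2(\Omega)$. Then
\eqref{pe} has a unique global $z$-weak solution, and
\[
 \sup_{t\ge0}\Big(\|u_z(t)\|^2+\int_t^{t+1}\|u_z\|_{H^1}^2\Big)<\infty .
\]
The solution is strong on $[\tau,T]$ for all $0<\tau<T$, and on $[0,T]$ if
$u_0\in V$. There is a ball of $V$, independent of $u_0$, that contains $u(t)$
after a time depending only on $\|u_0\|$. In particular, $u_z$ has a bounded
absorbing ball in $L^2$.
\end{theorem}

\begin{proof}
In Steps 1 and 2, $u$ is either a strong solution or a Galerkin solution,
\[
 u_t+Au+P_m(B(u,u)+Ru-F)=0,\qquad u(0)=P_mu_0 .
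\]
All the multipliers in these two steps preserve the range of $P_m$.

\step1{The $L^2$ and $H^1$ inequalities.}
Test with $(v,0)$ and with $(0,\kappa\theta)$, where $\kappa$ is large. By
\eqref{skew} and Poincar\'e's inequality,
\begin{equation}\label{en0}
 \tfrac d{dt}(\|v\|^2+\kappa\|\theta\|^2)+c\|u\|_{H^1}^2\lesssim\|Q\|^2 .
\end{equation}
Hence, for $s\le t\le T\le t+2$ in the interval of existence,
\begin{equation}\label{en}
 \|u(t)\|^2+\int_t^Tg\lesssim1+e^{-c(t-s)}\|u(s)\|^2 .
\end{equation}
Next test with $u+Au$. By \eqref{ell}, \eqref{B2} and Young's inequality,
\begin{equation}\label{h1}
 g'+c\|u\|_{H^2}^2\lesssim YW\|u\|_{H^1}^2+\|Q\|^2\lesssim YWg .
\end{equation}

\step2{The vertical derivative.}
Test with $u-u_{zz}$, which lies in $H$. We have $Y'=2\ip{u_t}{u-u_{zz}}$ and
$|\ip{F-Ru}{u-u_{zz}}|\lesssim(gW)^{1/2}$. So \eqref{Azz} gives
\begin{equation}\label{vert}
 Y'+cW\lesssim g+|S|,\qquad S=\ip{B(u,u)}{u_{zz}} .
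\end{equation}
Integrate by parts in $z$, using
$\partial_zB(u,u)=B(u,u_z)+v_z\cdot\nabla u-(\nabla\cdot v)u_z$, \eqref{skew} and
\eqref{bc}. The term at $z=0$ is $-\alpha\int_D(v\cdot\nabla\theta)\theta$, which
we integrate by parts in $x$. This gives
\begin{equation}\label{S}
 S=\int_\Omega\Big((\nabla\cdot v)|u_z|^2-(v_z\cdot\nabla u)\cdot u_z\Big)
 +\frac\alpha2\int_D(\nabla\cdot v)\,\theta^2\big|_{z=0}.
\end{equation}
The computation is made for $P_mu$, and both sides are continuous on $H^2$. By
\eqref{hol} and \eqref{use},
\[
 |S|\lesssim|\nabla u|_*\Big([u_z]^2+\Big\|\sup_z|u|\Big\|_{L^4(D)}^2\Big)
 \lesssim g^{1/4}Y^{1/2}W^{3/4}.
\]
Young's inequality yields the first of our two bounds:
\begin{equation}\label{ric}
 Y'+cW\le C_1gY^2 .
\end{equation}

For the second, put
\[
 \psi=(\tv,\theta),\qquad
 J=\int_\Omega|\psi|^2|\nabla_3\psi|^2+\alpha\int_D\theta^4|_{z=0}.
\]
In the volume integral in \eqref{S}, write $\nabla\cdot v=\nabla\cdot\tv$ and
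$\nabla u=\nabla\psi+(\nabla\bv,0)$. Move $\nabla$ off $\tv$ and $\psi$ by
integration by parts. There are no boundary terms, as $\tv\cdot n=v_z\cdot n=0$
on $\Gamma_s$. Since $u_z=\psi_z$,
\begin{align*}
 |S|&\lesssim\int_\Omega|\psi||\psi_z||\nabla u_z|+|\nabla\bv|_*[u_z]^2
 +\alpha|\nabla v|_*\Big(\int_D\theta^4|_{z=0}\Big)^{1/2}\\
 &\lesssim W^{1/2}(J+gY)^{1/2}.
\end{align*}
Therefore
\begin{equation}\label{lin}
 Y'+cW\lesssim J+gY .
\end{equation}

\step3{A local solution.}
The Galerkin solutions $u^m$ are global. By \eqref{en} they are bounded in
$L^\infty(0,1;H)\cap L^2(0,1;V)$. For each basis function $e$ we have
$\ip{B(u^m,u^m)}e=-\ip{B(u^m,e)}{u^m}$, so $\ip{u^m}e$ is bounded in $H^1(0,1)$.
Along a subsequence, $u^m(t)\rightharpoonup u(t)$ in $H$ for every $t\in[0,1]$,
where $u$ is weakly continuous and $u(0)=u_0$. The convergence is weak in
$L^2(0,1;V)$ and strong in $L^2(0,1;H)$. Hence $u$ satisfies the equation tested
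against each $e$.

To use \eqref{ric} we need $\int_0^tg_m$ to be small uniformly in $m$. The energy
identity for $u^m$ and weak lower semicontinuity give, with $C_0$ depending on
$\|u_0\|$,
\[
 \|u(t)\|^2+2\limsup_m\int_0^ta(u^m,u^m)\le\|u_0\|^2+C_0\sqrt t .
\]
Weak continuity gives $\liminf_{t\to0}\|u(t)\|\ge\|u_0\|$. So, as $t\to0$, we have
$u(t)\to u_0$ strongly and $\limsup_m\int_0^tg_m\to0$. Let $Y_0$ be the value of
$Y$ at $u_0$, and fix $T>0$ such that $2C_1Y_0\int_0^Tg_m\le1$ for all large $m$.

The projection $P_m$ is also orthogonal for the quadratic form $Y-1$, so
$Y_m(0)\le Y_0$. By \eqref{ric} we have $(1/Y_m)'\ge-C_1g_m$, and thus
$Y_m\le2Y_0$ on $[0,T]$. Integrating \eqref{ric} now bounds $\int_0^TW_m$. By
\eqref{h1},
\[
 (tg_m)'+ct\|u^m\|_{H^2}^2\le CY_mW_m\,(tg_m)+g_m ,
\]
which bounds $tg_m$ and $\int_0^Tt\|u^m\|_{H^2}^2$. If $u_0\in V$, the weight $t$
can be omitted. These bounds pass to $u$, and \eqref{B2} then gives
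$u_t\in L^2(\tau,T;H)$. So $u$ is a $z$-weak solution on $[0,T]$. It is strong on
$[\tau,T]$ for all $\tau>0$, and on $[0,T]$ if $u_0\in V$.

\step4{The quartic functional.}
Let $u$ be a strong solution. The vertical mean of $B(u,v)$ is
$\bv\cdot\nabla\bv+\nabla\cdot\overline{\tv\otimes\tv}$. Subtracting from the
momentum equation its vertical mean removes $p_s$, and we get
\begin{equation}\label{psi}
 \psi_t+L\psi+B(u,\psi)=E:=
 \Big(\nabla\cdot\overline{\tv\otimes\tv}-\tv\cdot\nabla\bv-\widetilde{(Ru)_v}\,,\ Q\Big),
\end{equation}
where $(Ru)_v$ is the velocity part of $Ru$. The function $\psi$ satisfies the
same boundary conditions as $u$. Pointwise,
\[
 |E|\lesssim(1+|\nabla\bv|)|\psi|+\rho+|Q|,\qquad
 \rho(x)=\int_{-h}^0\big(|\psi||\nabla\psi|+|\nabla\theta|\big)\,dz .
\]
Let $\varepsilon\in(0,1]$ be the smaller of $2\sqrt{\nu_1\nu_2}/(\nu_1+\nu_2)$ and
$2\sqrt{\mu_1\mu_2}/(\mu_1+\mu_2)$. Put
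\[
 \Phi(\psi)=\tfrac14(|\tv|^4+\theta^4)+\tfrac\varepsilon2|\tv|^2\theta^2,\qquad
 X=\int_\Omega\Phi(\psi).
\]
Then $X$ is comparable to $\|\psi\|_4^4$. Test \eqref{psi} with
\[
 \Phi'(\psi)=\big((|\tv|^2+\varepsilon\theta^2)\tv,\ (\theta^2+\varepsilon|\tv|^2)\theta\big).
\]
This is allowed because $\psi\in C_tL^6$, $\psi_t\in L^2_tL^2$, and
$\psi\in H^2\subset L^\infty$ for a.e.\ $t$. The transport term vanishes by
\eqref{skew}.

Integrate the diffusion term by parts. The side contributes nothing, since
$\partial_n\tv\cdot\tv=\partial_n\theta=0$ there. The top contributes at least
$\mu_2\alpha\int_D\theta^4$. Let $\partial$ be a coordinate derivative, with
diffusion coefficients $k_1$ for $v$ and $k_2$ for $\theta$. With
$r=\tv\cdot\partial\tv$ and $s=\theta\,\partial\theta$, it contributes the
integrand
\[
 k_1(|\tv|^2+\varepsilon\theta^2)|\partial\tv|^2
 +k_2(\theta^2+\varepsilon|\tv|^2)|\partial\theta|^2
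 +2\big(k_1r^2+\varepsilon(k_1+k_2)rs+k_2s^2\big).
\]
The last bracket is nonnegative by the choice of $\varepsilon$. The first two
terms add up to at least $c|\psi|^2|\partial\psi|^2$. Hence
\[
 X'+cJ\le\int_\Omega|E||\psi|^3 .
\]
We have $\|\rho\|_{L^2(D)}\lesssim(J+g)^{1/2}$. Apply \eqref{GN} to $|\psi|^4$ and
to $|\psi|^3$, and the embedding $H^1(\Omega)\subset L^3(\Omega)$ to $|\psi|^2$:
\begin{align*}
 \int_\Omega(1+|\nabla\bv|)|\psi|^4&\lesssim g^{1/2}\int_\Omega|\psi|^3(|\psi|+|\nabla\psi|)
 \lesssim(gX)^{1/2}(X+J)^{1/2},\\
 \int_\Omega\rho|\psi|^3&\lesssim(J+g)^{1/2}\int_\Omega|\psi|^2(|\psi|+|\nabla\psi|)
 \lesssim(J+g)^{1/2}(gX)^{1/2},\\
 \int_\Omega|Q||\psi|^3&\le\|Q\|\,\big\||\psi|^2\big\|_3^{3/2}\lesssim(X+J)^{3/4}.
\end{align*}
Young's inequality gives $X'+cJ\lesssim g(1+X)$. Add a large multiple $\kappa'$ of
this to \eqref{lin}. The functional $G=Y+\kappa'X$ then satisfies
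\begin{equation}\label{G}
 G'+cW\lesssim gG,\qquad G\lesssim g^2 ,
\end{equation}
where the second inequality comes from $H^1\subset L^4$.

\step5{Continuation and uniform bounds.}
Let $u$ be strong on $[s,T]$, with $T\le s+2$. Estimate \eqref{en} bounds
$\int_s^Tg$. Gronwall's lemma in \eqref{G} then bounds $Y$ and $\int_s^TW$.
Using it once more in \eqref{h1}, we obtain
\begin{equation}\label{prop}
 \sup_{[s,T]}g+\int_s^T\|u\|_{H^2}^2\le K(\|u(s)\|_{H^1}).
\end{equation}

By Theorem~\ref{t:u}, the solution of Step 3 has a unique maximal extension to an
interval $[0,T^*)$ that is strong on compact subintervals of $(0,T^*)$. If
$T^*<\infty$, then \eqref{prop} and \eqref{B2} show that it is strong up to $T^*$.
So $u(T^*)\in V$, and Step 3 extends it further. Therefore $T^*=\infty$.

For $t\ge1$, use \eqref{en} to choose $s\in(t-1,t)$ with
$g(s)\lesssim1+\|u(t-1)\|^2$. Then \eqref{prop} gives
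\begin{equation}\label{abs}
 \|u(t)\|_{H^1}^2+\int_t^{t+1}\|u\|_{H^2}^2\le K(\|u(t-1)\|),\qquad t\ge1 .
\end{equation}
By \eqref{en}, $\|u(t)\|^2\lesssim1+e^{-ct}\|u_0\|^2$. Since $u$ is also $z$-weak
on $[0,2]$, all the assertions follow.
\end{proof}

\begin{remark}
By Theorems~\ref{t:u} and~\ref{t:e}, every weak solution $u_1$ with
$\partial_zu_1(0)\in L^2$ is the $z$-weak solution. Hence
$\|u_1(t)-u_2(t)\|\le C(u_1(0),T)\|u_1(0)-u_2(0)\|$ on $[0,T]$, for every weak
solution $u_2$ with the same $Q$. This is the full statement of
\cite[Theorem 5.1]{Ju}.
\end{remark}

\section{The bounded absorbing set in $D(A)$}\label{s:h}

A uniform $H^2$ bound was proved in \cite{JT} for $\alpha=0$ and $Q,Q_z\in L^2$.
The general case was deduced in \cite{Ju} from the estimate of $u_t$ in
\cite{J16}. We obtain that estimate directly from Theorem~\ref{t:u}.

\begin{theorem}\label{t:h}
Let $Q\in L^2(\Omega)$ and $u_0\in D(A)$. The unique solution of \eqref{pe} belongs
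to $L^\infty(0,\infty;D(A))$. There is a ball of $D(A)$, independent of $u_0$, that
contains $u(t)$ after a time depending only on $\|u_0\|$. The last assertion holds
for all the solutions of Theorem~\ref{t:e}.
\end{theorem}

\begin{proof}
We first show that if $u(s)\in D(A)$, then
\begin{equation}\label{h2}
 \sup_{[s,s+1]}\|u\|_{H^2}\le K(\|u(s)\|_{H^2}).
\end{equation}
We may take $s=0$. Write $K$ for $K(\|u_0\|_{H^2})$. By \eqref{prop}, $Y$, $g$ and
$\int W$ are bounded by $K$ on $[0,2]$.

\step1{The time derivative.}
The constant function $u_0$ is a $z$-weak solution with force
$Au_0+B(u_0,u_0)+Ru_0$. By \eqref{B2}, this force has norm at most $K$. Comparing
$u$ with $u_0$ in \eqref{stab}, we get $\|u(\sigma)-u_0\|\le K\sigma$ for
$0<\sigma\le1$. Comparing $u(\cdot+\sigma)$ with $u$, we get
\[
 \|u(t+\sigma)-u(t)\|\le K\|u(\sigma)-u_0\|\le K\sigma,\qquad0\le t\le1 .
\]
Thus $\|u_t\|\le K$ a.e.\ on $[0,1]$.

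\step2{The second derivatives.}
Since $|Y'|=2|\ip{u_t}{u-u_{zz}}|\lesssim\|u_t\|W^{1/2}$, inequality \eqref{ric}
gives
\[
 W\lesssim\|u_t\|^2+gY^2\le K .
\]
Now $Au=-u_t-P(B(u,u)+Ru-F)$. By \eqref{ell} and \eqref{B2},
\[
 \|u\|_{H^2}\le K\big(1+\|u\|_{H^2}^{1/2}\big),
\]
so $\|u\|_{H^2}\le K$ a.e.\ on $[0,1]$. As $u$ is continuous in $H$, weak
compactness gives $u(t)\in D(A)$, with the same bound, for every $t\in[0,1]$. This
proves \eqref{h2}.

\step3{Uniform bounds.}
For $t\ge2$, \eqref{abs} provides $s\in[t-1,t]$ with $u(s)\in D(A)$ and
$\|u(s)\|_{H^2}\le K(\|u(t-2)\|)$. By \eqref{h2},
\[
 \|u(t)\|_{H^2}\le K(\|u(t-2)\|),\qquad t\ge2 .
\]
Together with \eqref{en}, this gives the absorbing ball and a bound on
$[2,\infty)$. If $u_0\in D(A)$, two applications of \eqref{h2} give the bound on
$[0,2]$.
\end{proof}

\begin{remark}\label{r:Q}
If $Q=0$, then $\int_0^\infty\|u\|_{H^1}^2<\infty$ by \eqref{en0}. Since $YW$ is
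bounded for $t\ge2$, the first inequality in \eqref{h1} gives
$\int_2^\infty\|u\|_{H^2}^2<\infty$. Hence $u_z\in L^2(0,\infty;H^1)$ in this case.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary
for solutions of elliptic partial differential equations satisfying general
boundary conditions II, {\em Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{BM} D. Blanchard and F. Murat, Renormalised solutions of nonlinear
parabolic problems with $L^1$ data: existence and uniqueness, {\em Proc. Roy. Soc.
Edinburgh Sect. A} 127 (1997), 1137--1152.

\bibitem{CLT} C. Cao, J. Li and E. S. Titi, Global well-posedness of the
three-dimensional primitive equations with only horizontal viscosity and
diffusion, {\em Comm. Pure Appl. Math.} 69 (2016), 1492--1531.

\bibitem{CT} C. Cao and E. S. Titi, Global well-posedness of the three-dimensional
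viscous primitive equations of large scale ocean and atmosphere dynamics,
{\em Ann. of Math.} 166 (2007), 245--267.

\bibitem{GGHHK} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara,
Analyticity of solutions to the primitive equations, arXiv:1710.04860.

\bibitem{GMR} F. Guill\'en-Gonz\'alez, N. Masmoudi and M. A. Rodr\'iguez-Bellido,
Anisotropic estimates and strong solutions of the primitive equations,
{\em Differential Integral Equations} 14 (2001), 1381--1408.

\bibitem{HW} Y. He and J. Wu, Global $H^2$-regularity results of the 3D primitive
equations of the ocean, {\em Int. J. Numer. Anal. Model.} 11 (2014), 452--477.

\bibitem{HHK} M. Hieber, A. Hussein and T. Kashiwabara, Global strong $L^p$
well-posedness of the 3D primitive equations with heat and salinity diffusion,
arXiv:1605.02614.

\bibitem{HK} M. Hieber and T. Kashiwabara, Global strong well-posedness of the
three dimensional primitive equations in $L^p$-spaces, {\em Arch. Ration. Mech.
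Anal.} 221 (2016), 1077--1115.

\bibitem{J07} N. Ju, The global attractor for the solutions to the 3D viscous
primitive equations, {\em Discrete Contin. Dyn. Syst.} 17 (2007), 159--179.

\bibitem{J16} N. Ju, The finite dimensional global attractor for the 3D viscous
primitive equations, {\em Discrete Contin. Dyn. Syst.} 36 (2016), 7001--7020.

\bibitem{Ju} N. Ju, On $H^2$ solutions and $z$-weak solutions of the 3D Primitive
Equations, arXiv:1507.06685.

\bibitem{JT} N. Ju and R. Temam, Finite dimensions of the global attractor for 3D
primitive equations with viscosity, {\em J. Nonlinear Sci.} 25 (2015), 131--155.

\bibitem{Ka} T. Kashiwabara, Single exponential $H^1$-upper bounds for the
primitive equations, arXiv:2601.09183.

\bibitem{Ko} G. M. Kobelkov, Existence of a solution `in the large' for the 3D
large-scale ocean dynamics equations, {\em C. R. Math. Acad. Sci. Paris} 343
(2006), 283--286.

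\bibitem{KZ} I. Kukavica and M. Ziane, On the regularity of the primitive
equations of the ocean, {\em Nonlinearity} 20 (2007), 2739--2753.

\bibitem{LLTW} J. Li, L. Liu, E. S. Titi and D. Wang, Uniqueness of Leray--Hopf
weak solutions to the two-dimensional viscous Primitive Equations,
arXiv:2610.11339.

\bibitem{LT} J. Li and E. S. Titi, Existence and uniqueness of weak solutions to
viscous primitive equations for certain class of discontinuous initial data,
arXiv:1512.00700.

\bibitem{LY} J. Li and G. Yuan, Global well-posedness of $z$-weak solutions to the
primitive equations without vertical diffusivity, arXiv:2107.07688.

\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, On the equations of the
large-scale ocean, {\em Nonlinearity} 5 (1992), 1007--1053.

\bibitem{Pe} M. Petcu, On the three-dimensional primitive equations, {\em Adv.
Differential Equations} 11 (2006), 1201--1226.

\bibitem{TM} T. Tachim Medjo, On the uniqueness of $z$-weak solutions of the
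three-dimensional primitive equations of the ocean, {\em Nonlinear Anal. Real
World Appl.} 11 (2010), 1413--1421.

\bibitem{TZ} R. Temam and M. Ziane, Some mathematical problems in geophysical
fluid dynamics, in {\em Handbook of Mathematical Fluid Dynamics}, Vol.~III,
North-Holland, 2004.

\end{thebibliography}
\end{document}
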